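\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{Decay estimates for a Toeplitz heat semigroup\\
and the Bousquet-M\'elou--Xin conjecture\\ on $k$-noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_k(n)$ be the number of partitions of $\{1,\dots,n\}$ without $k$ mutually
crossing arcs. We prove that $C_k$ is not P-recursive for any $k\ge 4$, as
Bousquet-M\'elou and Xin conjectured in 2006. Furthermore, we settle the same
question for colored partitions and for enhanced crossings. The numbers $C_k(n)$
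are moments of a nonnegative Toeplitz operator $H$ on the polydisc. By upper and
lower estimates we show that $e^{-tH}$ decays in a way which a P-recursive moment
sequence does not allow.
\end{abstract}

\section{Introduction}
We study the enumeration of set partitions with restricted crossings.
An {\it arc} of a partition of $\{1,\dots,n\}$ is a pair $i<j$ of consecutive
elements of one block. A {\it $k$-crossing} is a set of arcs
$(i_1,j_1),\dots,(i_k,j_k)$ with
$$
i_1<\dots<i_k<j_1<\dots<j_k.
$$
Let $C_k(n)$ count the partitions with no $k$-crossing. More generally, let
$C_{k,c}(n)$ count the partitions in which each arc carries one of $c$ colors and
no $k$-crossing is monochromatic, so that $C_k=C_{k,1}$. A sequence is
{\it P-recursive} if it satisfies a nontrivial linear recurrence with polynomial
coefficients. Equivalently, its generating function is {\it D-finite}, that is,
it satisfies a nontrivial linear differential equation with polynomial coefficients.

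The notion of $k$-crossing for partitions is due to Chen, Deng, Du, Stanley, and
Yan \cite{CDDSY}. The numbers $C_2(n)$ are the Catalan numbers. Bousquet-M\'elou
and Xin \cite{BX} proved that $C_3$ is P-recursive, and conjectured that $C_k$ is
not P-recursive for $k\ge 4$. Marberg \cite{M} introduced $C_{k,c}$ and proved
that $C_{2,2}$ is P-recursive. For functional equations and computations which
support the conjecture, see e.g.\ \cite{BEMY}, \cite{MY}. To our knowledge the
conjecture has been open for every $k\ge 4$.

These sequences count lattice walks in a cone of dimension $c(k-1)$. In dimension
two, Bostan, Raschel, and Salvy \cite{BRS} disproved P-recursiveness for many
walks by combining the arithmetic of $G$-functions with the irrationality of the
Denisov--Wachtel exponent \cite{DW}. In higher dimensions this exponent is given
by a Dirichlet eigenvalue of a spherical simplex, whose arithmetic nature is
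known only in special cases. See \cite{BPRT}, \cite{GHR}, \cite{HJR}, and
references therein. The exponent describes the top of the spectrum of the
transfer operator. We also use $G$-functions, but we work at the bottom of the
spectrum.

We fix some notation. Let ${\bf N}_0:=\{0,1,2,\dots\}$ and identify
$u\in\ell^2({\bf N}_0^d)$ with the power series $\sum_nu(n)x^n$ in
$x=(x_1,\dots,x_d)$. Set
\begin{equation}
\label{eq:1.1}
p(x):=1+x_1+\dots+x_d,\qquad Tu:=pu,\qquad H:=T^*T.
\end{equation}
Then $H$ is injective and $0\le H\le(d+1)^2$. We denote by $\mu_\phi$ the spectral
measure of $H$ at $\phi$. For $\gamma\ge 0$, we consider the condition
\begin{equation}
\tag{$\mbox{D}_\gamma$}
\|e^{-tH}\phi\|\le t^{-\gamma+o(1)}\quad\mbox{as}\quad t\to\infty.
\end{equation}

Our first theorem contains the conjecture of \cite{BX}.
\begin{theorem}
\label{Theorem:1.1}
Let $k\ge 2$ and $c\ge 1$. Then $C_{k,c}$ is P-recursive if and only if
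$c(k-1)\le 2$. In particular, $C_k$ is not P-recursive for any $k\ge 4$.
\end{theorem}
It is a consequence of the next two theorems.
\begin{theorem}
\label{Theorem:1.2}
Let $d\ge 3$ and let $\phi\not=0$ be a polynomial.
\begin{itemize}
\item[{\rm (a)}] The support of $\mu_\phi$ contains $0$, that is,
$\|e^{-tH}\phi\|$ does not decay exponentially.
\item[{\rm (b)}] If $d$ is odd, then {\rm ($\mbox{D}_\gamma$)} holds for every
$\gamma\ge 0$.
\item[{\rm (c)}] If $d$ is even and {\rm ($\mbox{D}_\gamma$)} holds, then
$t^\gamma\|e^{-tH}\phi\|\to 0$ as $t\to\infty$.
\end{itemize}
\end{theorem}
\begin{theorem}
\label{Theorem:1.3}
Let $d\ge 3$ and let $\phi\not=0$ be a polynomial with integer coefficients.
Then the sequence $\langle H^n\phi,\phi\rangle$ is not P-recursive.
\end{theorem}

The idea behind assertion~(c) is taken from Ishige and Tateishi \cite{IT}. They
decompose a Schr\"odinger heat flow into spherical harmonics. Each mode is then a
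radial flow with an inverse square potential, and they expand it, inside the
parabolic ball, in a harmonic function and its iterated integrals. The decay rate
is read off from these functions. We show that the large time behavior of
$e^{-tH}\phi$ reduces to Dirichlet heat flows in a family of plane sectors, indexed
by the zeros of $p$ on the torus. In a sector of opening $\beta$ the potentials
are $m^2r^{-2}$ with $m=\pi/\beta,2\pi/\beta,\dots$, and the functions of
\cite{IT} are multiples of $r^m,r^{m+2},\dots$. If $d\ge 4$ is even, then $\beta$
varies continuously and no single exponent carries positive mass. If $d\ge 3$ is
odd, then all the sectors are empty. Assertion~(a) is proved separately, by
analytic continuation of a functional equation of the kind used in the kernel
method (cf.\ \cite{BX}).

In Section~2 we describe the zeros of $p$ and prove a lemma for comparing two
Dirichlet problems. Section~3 contains the proofs of Theorem~\ref{Theorem:1.2}~(b)
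and (c), and Section~4 that of Theorem~\ref{Theorem:1.2}~(a).
Theorem~\ref{Theorem:1.3} is proved in Section~5 and applied to partitions in
Section~6.

\section{Preliminaries}
From now on $d\ge 3$, except in Section~6. We write $\|\cdot\|$ for $L^2$ norms
and operator norms, and $s_+:=\max\{s,0\}$. The parameter $h>0$ is small, and the
constants $C$, which may change at each occurrence, do not depend on it. A
quantity is $O(h^\infty)$ if it is $O(h^M)$ for every $M$.

\subsection{Zeros of $p$ on the torus}
For $\theta\in{\bf T}^d:=({\bf R}/2\pi{\bf Z})^d$, write
$p(\theta):=1+\sum_je^{\ii\theta_j}$, and set $Z:=\{\theta:p(\theta)=0\}$.
By the \L ojasiewicz inequality there exists $L\ge 1$ such that
\begin{equation}
\label{eq:2.1}
|p(\theta)|\ge C^{-1}\operatorname{dist}(\theta,Z)^L.
\end{equation}
Identify ${\bf C}$ with the Euclidean plane ${\bf R}^2$, and let
$\iota_\theta:{\bf R}^2\to{\bf R}^d$ be the transpose of $dp(\theta)$, that is,
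$$
(\iota_\theta z)_j=z\cdot(\ii e^{\ii\theta_j}).
$$
Its range $\Pi_\theta$ is spanned by $(\cos\theta_j)_j$ and $(\sin\theta_j)_j$.
For $\eta\in Z$, the set
$$
W_\eta:=\{z\in{\bf R}^2:\iota_\eta z\in(0,\infty)^d\}
$$
is either empty or a sector of opening $\beta(\eta)\in(0,\pi]$. We put
$\beta(\eta):=0$ if it is empty.
\begin{lemma}
\label{Lemma:2.1}
\begin{itemize}
\item[{\rm (a)}] Let $d$ be odd and $\eta\in Z$. Then $\Pi_\eta^\perp$ contains a
vector $b$ with $b_j\ge 0$ and $\sum_jb_j=1$.
\item[{\rm (b)}] Let $d$ be even. Then $0$ is a regular value of
$p:{\bf T}^d\to{\bf C}$. For any $\beta_0>0$, the set $\{\beta=\beta_0\}$ has
measure zero in the compact manifold $Z$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We prove assertion~(a). Suppose that the vectors $e^{\ii\eta_j}$ lie in an open
half-plane bounded by a line through $0$. Order them by argument, let $e$ be the
middle one, and pair each vector before $e$ with a vector after $e$. The members
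of a pair make angles $\alpha$, $\alpha'\ge 0$ with $e$, where
$\alpha+\alpha'<\pi$. Hence $\cos\alpha+\cos\alpha'>0$. Since $d\ge 3$, we get
$e\cdot\sum_je^{\ii\eta_j}>1$, which contradicts $\sum_je^{\ii\eta_j}=-1$.
Therefore $0=\sum_jb_je^{\ii\eta_j}$ for some convex combination, and
$b\perp\Pi_\eta$.

We prove assertion~(b). If $dp(\eta)$ is not onto, then the vectors
$e^{\ii\eta_j}$ are parallel. The length of their sum is then an even integer, and
$\eta\not\in Z$. Thus $Z$ is a manifold of dimension $d-2>0$.

If $\beta(\eta)=\beta_0$, then $\eta_j-\eta_l=\pi-\beta_0$ in ${\bf T}$ for some
$j\not=l$. So it is enough to show that $\eta_j-\eta_l:Z\to{\bf T}$ has finitely
many critical points. At a critical point, $e_j-e_l=\iota_\eta z$ for some
$z\not=0$, where $e_1,\dots,e_d$ is the standard basis. Adding the coordinates, we
find $z\cdot\ii=0$, so that $z$ is real. Hence $\sin\eta_i=0$ for $i\not=j,l$.
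Then $e^{\ii\eta_j}+e^{\ii\eta_l}$ is an odd integer, which leaves finitely many
possibilities. $\Box$

\subsection{Two Dirichlet problems}
We use two triples $(X,P,\rho)$, the second one only for even $d$:
\begin{itemize}
\item[(L)] $X={\bf Z}^d$, \quad $Pu(n)=u(n)+\sum_ju(n-e_j)$, \quad
$\rho(n)=1+\min_jn_j$;
\item[(S)] $X={\bf R}^2\times Z$, \quad $P=\ii(\partial_{z_1}+\ii\partial_{z_2})$,
\quad $\rho(z,\eta)=\min_j(\iota_\eta z)_j$.
\end{itemize}
In both cases set
$$
{\mathcal V}:=\{u\in L^2(X):Pu\in L^2(X),\ u=0\mbox{ on }\{\rho\le 0\}\},\qquad
(u,v)_h:=\langle u,v\rangle+h^{-2}\langle Pu,Pv\rangle,
$$
and $\|u\|_h^2:=(u,u)_h$. The form $\|Pu\|^2$ on ${\mathcal V}$ defines a
nonnegative operator in $L^2(\{\rho>0\})$. In case~(L) it is $H$. In case~(S) we
have $\langle Pu,Pv\rangle=\langle\nabla_zu,\nabla_zv\rangle$, and the operator,
denoted by $H_S$, is the direct integral over $Z$ of $-\Delta$ in $W_\eta$ with
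the Dirichlet condition. We extend semigroups and resolvents to $L^2(X)$ by zero
on $L^2(\{\rho\le 0\})$. Thus $R_h:=(1+h^{-2}H)^{-1}$ is characterized by
\begin{equation}
\label{eq:2.2}
R_hg\in{\mathcal V},\qquad (R_hg,v)_h=\langle g,v\rangle\quad\mbox{for}\quad
v\in{\mathcal V},
\end{equation}
and $\|R_hg\|_h\le\|g\|$. The same holds for $H_S$.

In both cases we have the Hardy inequality
\begin{equation}
\label{eq:2.3}
\|u/\rho\|\le C\|Pu\|,\qquad u\in{\mathcal V}.
\end{equation}
In case~(S) it follows from the Hardy inequality in each half-plane
$\{(\iota_\eta z)_j>0\}$. In case~(L), take the Fourier transform in all variables
except $n_j$. Then $P$ becomes $w+S$, where $S$ is the shift on
$\ell^2({\bf N}_0)$ and $w\in{\bf C}$. After multiplying $u$ by a character we may
assume that $w=-|w|$. The discrete Hardy inequality gives
$$
\|(w+S)u\|^2=(|w|-1)^2\|u\|^2+|w|\,\|u-Su\|^2
\ge\Big[(|w|-1)^2+\frac{|w|}{4}\Big]\Big\|\frac{u}{n_j+1}\Big\|^2.
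$$
The bracket is at least $1/5$, and summation over $j$ yields \eqref{eq:2.3}.

Let $\omega$ be a bounded real function, Lipschitz in $z$ in case~(S). For
$u\in{\mathcal V}$,
\begin{equation}
\label{eq:2.4}
\|P(\omega u)\|^2-\re\langle Pu,P(\omega^2u)\rangle=
\begin{cases}
-\frac12\sum_{n,n'}H(n,n')(\omega(n)-\omega(n'))^2u(n')\overline{u(n)} & \mbox{in (L)},\\
\|u\nabla_z\omega\|^2 & \mbox{in (S)}.
\end{cases}
\end{equation}
The matrix entries $H(n,n')$ are bounded and vanish unless
$\max_j|n_j-n'_j|\le 1$. Hence, for $\omega=F(\rho)$, the right-hand side of
\eqref{eq:2.4} is at most $C\|F^\sharp(\rho)u\|^2$, where
$F^\sharp(s):=\sup_{[s/2,2s]}|F'|$.

The next lemma is a boundary decay estimate of the type proved by Davies \cite{D}.
Let $\chi_0(s):=\min\{1,(2-s)_+\}$.
\begin{lemma}
\label{Lemma:2.2}
There exists $\sigma\in(0,1)$ with the following property in both cases. If
$\|g\|\le 1$, $u=R_hg$, and $0<\epsilon\le 1$, then there exists
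$\tilde u\in{\mathcal V}$ supported in $\{h\rho\ge\epsilon\}$ such that
$\|u-\tilde u\|_h\le C\epsilon^\sigma$.
\end{lemma}
{\bf Proof.}
Let $\omega=F(\rho):=\min\{\max\{h\rho,\epsilon\},1\}^{-\sigma}$. On $\{\rho>0\}$
we have $F^\sharp(\rho)\le 4\sigma\omega/\rho$ and $\omega\le 1+(h\rho)^{-1}$.
By \eqref{eq:2.2}, \eqref{eq:2.3}, and \eqref{eq:2.4},
$$
\|\omega u\|_h^2\le\|\omega^2u\|+C\sigma^2\|\omega u/(h\rho)\|^2
\le C\|\omega u\|_h+C\sigma^2\|\omega u\|_h^2,
$$
with $C$ independent of $\sigma$. For small $\sigma$ we obtain
$\|\omega u\|_h\le C$. Then \eqref{eq:2.3} gives
$\|\one_{\{h\rho\le 4\epsilon\}}u\|\le C\epsilon^{1+\sigma}$. Now apply
\eqref{eq:2.2} and \eqref{eq:2.4} to $\omega_1:=\chi_0(h\rho/\epsilon)$. We get
$$
\|\omega_1u\|_h^2\le\|\omega_1^2u\|+C\epsilon^{-2}\|\one_{\{h\rho\le 4\epsilon\}}u\|^2
\le C\epsilon^{2\sigma}.
$$
Thus $\tilde u:=(1-\omega_1)u$ has the required properties. $\Box$

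\subsection{Comparison of semigroups}
Let $(X,P,\rho)$ be the triple (L), and let primes refer to either (L) or (S).
We call an $h$-dependent operator $K:L^2(X)\to L^2(X')$ {\it $\epsilon$-local} if
$$
\|\one_{E'}(h\rho')\,K\,\one_E(h\rho)\|=O(h^\infty)
$$
uniformly over intervals $E$, $E'\subset{\bf R}$ at distance at least $\epsilon$.
The product of an $\epsilon_1$-local and an $\epsilon_2$-local contraction is
$(\epsilon_1+\epsilon_2)$-local. The following lemma is modeled on the
comparison of quadratic forms in different Hilbert spaces, as in \cite{P}.
\begin{lemma}
\label{Lemma:2.3}
Let $h\le\epsilon\le 1/2$ and let $K$ be an $\epsilon$-local contraction with
\begin{equation}
\label{eq:2.5}
\|P'K-KP\|+\|P'^*K-KP^*\|\le Ch\epsilon,\qquad \|P'^*P'K\|\le C.
\end{equation}
Then $\|Ke^{-sH}-e^{-sH'}K\|\le C\epsilon^\sigma$ for $h^{-2}/2\le s\le 2h^{-2}$.
\end{lemma}
{\bf Proof.}
By \eqref{eq:2.5}, $K$ and $K^*$ are uniformly bounded for the norms
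$\|\cdot\|_h$, and
\begin{equation}
\label{eq:2.6}
|(Kw,w')_h-(w,K^*w')_h|\le C\epsilon\|w\|_h\|w'\|_h.
\end{equation}
Let $\|g\|$, $\|g'\|\le 1$, $u:=R_hg$, and $v:=R'_hg'$. Let $\tilde u$ and
$\tilde v$ be given by Lemma~\ref{Lemma:2.2} with $2\epsilon$ in place of
$\epsilon$.

We claim that $K\tilde u$ and $K^*\tilde v$ are within $O(h^\infty)$ of
${\mathcal V}'$ and ${\mathcal V}$, respectively, in the norm $\|\cdot\|_h$. For a
function on the lattice this follows from locality, since $P$ is bounded. If the
primes refer to (S), set $w:=K\tilde u$ and $\omega:=\chi_0(2h\rho'/\epsilon)$.
Then $(1-\omega)w\in{\mathcal V}'$, $\|\Delta_zw\|\le C$, and
$\|\one_{\{h\rho'\le\epsilon\}}w\|=O(h^\infty)$. Therefore
$$
\|\nabla_z(\omega w)\|^2=\re\langle-\Delta_zw,\omega^2w\rangle+\|w\nabla_z\omega\|^2
=O(h^\infty),
$$
and the claim follows.

By the claim, \eqref{eq:2.2}, and \eqref{eq:2.6}, consecutive terms of the list
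$$
\langle Ku,g'\rangle,\quad\langle K\tilde u,g'\rangle,\quad(K\tilde u,v)_h,\quad
(Ku,\tilde v)_h,\quad(u,K^*\tilde v)_h,\quad\langle g,K^*\tilde v\rangle,\quad
\langle Kg,v\rangle
$$
differ by $O(\epsilon^\sigma)$. Hence $\|KR_h-R'_hK\|\le C\epsilon^\sigma$, and
$\|Ke^{\ii yR_h}-e^{\ii yR'_h}K\|\le C|y|\epsilon^\sigma$ for $y\in{\bf R}$.
Finally, $e^{-sH}=G(R_h)$ and $e^{-sH'}=G(R_h')$, where
$G(r):=\exp(sh^2(1-1/r))$ on $(0,1]$ and $G(0):=0$. These functions $G$ extend to
a bounded family in $C_c^\infty({\bf R})$. The Fourier inversion formula completes
the proof. $\Box$

\section{Upper decay estimates}
In this section we prove Theorem~\ref{Theorem:1.2}~(b) and (c). Let $\phi$ be a
polynomial and $u(t):=e^{-tH}\phi$. For $t\ge 1$, we have
\begin{equation}
\label{eq:3.1}
\|Pu(t)\|\le t^{-1/2}\|u(t/2)\|,\qquad \|e^{|n|/\sqrt t}u(t)\|\le C.
\end{equation}
The first inequality follows from the spectral theorem. For the second, let
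$\omega:=\exp(\min\{|n|,M\}/\sqrt t)$. Then \eqref{eq:2.4} gives
$\frac{d}{ds}\|\omega u(s)\|^2\le Ct^{-1}\|\omega u(s)\|^2$. We integrate over
$[0,t]$ and let $M\to\infty$.

Assume ($\mbox{D}_\gamma$) for some $\gamma\ge 0$. With $L$ as in \eqref{eq:2.1}
and $\sigma$ as in Lemma~\ref{Lemma:2.2}, set
\begin{equation}
\label{eq:3.2}
\delta:=\frac{1}{12L},\qquad a:=\frac{\sigma\delta}{4\gamma+1},\qquad
h:=t^{-1/2},\qquad\ell:=h^{3\delta},\qquad\epsilon:=h^a.
\end{equation}
Notice that $\ell\ge\ell^L=h^{1/4}$ and $\epsilon\ge h^\delta$.

\subsection{Concentration near the planes $\Pi_\eta$}
Let ${\mathcal Q}$ be a maximal $\ell$-separated subset of $Z$. It has
$O(\ell^{-d})$ points. For $q\in{\mathcal Q}$, choose real functions
$\varphi_q\in C^\infty({\bf T}^d)$ supported in $\{|\theta-q|\le 4\ell\}$ such that
$$
|\partial^\alpha\varphi_q|\le C_\alpha\ell^{-|\alpha|},\qquad
\sum_q\varphi_q^2\le 1,\qquad
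\sum_q\varphi_q^2=1\quad\mbox{if}\quad\operatorname{dist}(\theta,Z)\le\ell.
$$
We regard $\varphi_q$ as a multiplier of
$\hat u(\theta):=(2\pi)^{-d/2}\sum_nu(n)e^{\ii n\cdot\theta}$. In the same way $P$
is the multiplier $p(\theta)$. The convolution kernel of $\varphi_q$ is
$O((1+\ell|n|)^{-M})$ for every $M$. Hence its part in $\{|n|\ge h^{-1/2}\}$ has
$\ell^1$ norm $O(h^\infty)$, and $\varphi_q$ is $h^{1/2}$-local.

Let $\chi:{\bf R}^d\to[0,1]$ be smooth, equal to $1$ on $\{|y|\le 1\}$ and to $0$
on $\{|y|\ge 2\}$. Let $\pi_q$ be the orthogonal projection onto $\Pi_q^\perp$.
Define
$$
\chi_q(n):=\chi(h^{1+\delta}n)\,\chi(h\pi_qn/\epsilon),\qquad
B:=\sum_{q\in{\mathcal Q}}\varphi_q\chi_q\varphi_q.
$$
Then $0\le B\le 1$ and $B$ is $2h^{1/2}$-local.
\begin{lemma}
\label{Lemma:3.1}
We have $\|[P,B]\|=\|[P^*,B]\|\le Ch^{1+\delta}$.
\end{lemma}
{\bf Proof.}
Let $v:=\varphi_qw$. Then $\|v(\cdot-e_j)-e^{\ii q_j}v\|\le C\ell\|v\|$ and
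$$
[P,\chi_q]v(n)=\sum_j(\chi_q(n-e_j)-\chi_q(n))\,v(n-e_j).
$$
The first and second derivatives of $\chi_q$ are $O(h/\epsilon)$ and
$O(h^2/\epsilon^2)$, respectively. Since $\pi_q$ annihilates $(\cos q_j)_j$ and
$(\sin q_j)_j$, we also have $\sum_je^{\ii q_j}\partial_j\chi_q=O(h^{1+\delta})$.
Hence
$$
\|[P,\chi_q]\varphi_qw\|\le C(h^{1+\delta}+h\ell/\epsilon+h^2/\epsilon^2)\|\varphi_qw\|
\le Ch^{1+\delta}\|\varphi_qw\|.
$$
As $[P,B]=\sum_q\varphi_q[P,\chi_q]\varphi_q$ and $\sum_q\varphi_q^2\le 1$, the
Cauchy--Schwarz inequality gives the bound for $[P,B]$. Finally,
$[P^*,B]=-[P,B]^*$. $\Box$
\begin{proposition}
\label{Proposition:3.1}
Assume {\rm ($\mbox{D}_\gamma$)}. Then
$\|u(s)-Bu(s)\|\le\epsilon\,t^{-\gamma+o(1)}$ for $s\in\{t,2t\}$.
\end{proposition}
{\bf Proof.}
Set $t':=\epsilon^4t\ge t^{1/2}$. By \eqref{eq:3.1}, the part of $u(t')$ in
$\{h|n|\ge\epsilon/2\}$ has norm at most $Ce^{-1/(2\epsilon)}=O(h^\infty)$. Since
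$\chi_q=1$ on $\{h|n|\le\epsilon\}$, the kernel estimate for $\varphi_q$ yields
$$
Bu(t')=\sum_q\varphi_q^2u(t')+O(h^\infty).
$$
By \eqref{eq:2.1} we have $1-\sum_q\varphi_q^2\le Ch^{-1/4}|p|$. Together with
\eqref{eq:3.1} this gives
$$
\|(1-B)u(t')\|\le h^{3/4}\epsilon^{-2}(t')^{-\gamma+o(1)}\le h^{1/2}(t')^{-\gamma+o(1)}.
$$
On the other hand, by Lemma~\ref{Lemma:3.1} we can apply Lemma~\ref{Lemma:2.3} to
$K=B$ with $h^\delta$ in place of $\epsilon$. Thus
$\|[B,e^{-(s-t')H}]\|\le Ch^{\sigma\delta}$. Since $u(s)=e^{-(s-t')H}u(t')$, we
conclude that
$$
\|(1-B)u(s)\|\le h^{\sigma\delta}(t')^{-\gamma+o(1)}
=h^{\sigma\delta-4a\gamma}\,t^{-\gamma+o(1)}=\epsilon\,t^{-\gamma+o(1)}.\qquad\Box
$$
{\bf Proof of Theorem~\ref{Theorem:1.2}~(b).}
Assume ($\mbox{D}_\gamma$). For $q\in{\mathcal Q}$, take $b\in\Pi_q^\perp$ as in
Lemma~\ref{Lemma:2.1}~(a). On the support of $\chi_q$,
$$
\min_jn_j\le b\cdot n=b\cdot\pi_qn\le 2\epsilon/h,
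$$
so that $h\rho\le 3\epsilon$. Hence $\|B\one_{\{h\rho\ge 4\epsilon\}}\|=O(h^\infty)$.
By \eqref{eq:2.3} and \eqref{eq:3.1},
$$
\|Bu(t)\|\le C\epsilon h^{-1}\|Pu(t)\|+O(h^\infty)\le\epsilon\,t^{-\gamma+o(1)}.
$$
Now Proposition~\ref{Proposition:3.1} implies ($\mbox{D}_{\gamma+a/2}$). The
set of $\gamma\ge 0$ satisfying ($\mbox{D}_\gamma$) is a closed interval
containing $0$, and we have shown that it has no largest element. So it is
$[0,\infty)$. $\Box$

\subsection{Reduction to plane sectors}
Let $d$ be even. By Lemma~\ref{Lemma:2.1}~(b), the map $p$ is a trivial fibration
over a small disc $\{|\zeta|<r_0\}$. So there is a diffeomorphism
$$
\Theta:\{|\zeta|<r_0\}\times Z\to\{|p|<r_0\},\qquad
p(\Theta(\zeta,\eta))=\zeta,\qquad\Theta(0,\eta)=\eta.
$$
Let ${\mathcal J}>0$ be its Jacobian. Fix $\psi\in C_c^\infty(\{|\zeta|<r_0\})$
with $0\le\psi\le 1$ and $\psi=1$ near $0$. Define
$$
[{\mathcal U}w](z,\eta):=\frac{1}{2\pi}\int_{{\bf R}^2}e^{-\ii z\cdot\zeta}\,
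\psi(\zeta)\,\hat w(\Theta(\zeta,\eta))\,{\mathcal J}(\zeta,\eta)^{1/2}\,d\zeta.
$$
This is a contraction from $\ell^2({\bf Z}^d)$ to $L^2({\bf R}^2\times Z)$, and it
does not depend on $h$. Let primes refer to (S). Then
$P'{\mathcal U}={\mathcal U}P$, $P'^*{\mathcal U}={\mathcal U}P^*$, and
\begin{equation}
\label{eq:3.3}
0\le\|w\|-\|{\mathcal U}w\|\le C\|Pw\|,\qquad
\||z|^M{\mathcal U}w\|\le C_M\|(1+|n|)^Mw\|
\end{equation}
for $M\in{\bf N}_0$. These relations follow from the Plancherel theorem and the
inequality $1-\psi(\zeta)\le C|\zeta|$.
\begin{lemma}
\label{Lemma:3.2}
The operator ${\mathcal U}B$ is $C\epsilon$-local.
\end{lemma}
{\bf Proof.}
It is enough to prove this for ${\mathcal U}\varphi_q\chi_q$, uniformly in $q$.
Let $\chi_q(n)\not=0$ and write $n=\iota_qz_0+\pi_qn$. The maps $\iota_q$,
$q\in Z$, are uniformly injective. Hence
\begin{equation}
\label{eq:3.4}
|z_0|\le C|n|,\qquad|\pi_qn|\le 2\epsilon/h,\qquad
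\ell|n|\le 2h^{2\delta-1}\le 2\epsilon/h.
\end{equation}
Up to a constant factor, the kernel of ${\mathcal U}\varphi_q$ is
$$
K_q(z,\eta;n)=\int e^{\ii(n\cdot\Theta(\zeta,\eta)-z\cdot\zeta)}\,
\varphi_q(\Theta)\,\psi\,{\mathcal J}^{1/2}\,d\zeta,
$$
and $|\zeta|+|\eta-q|\le C\ell$ on the support of the integrand. Differentiating
$p\circ\Theta=\zeta$, we get $(\partial_\zeta\Theta(0,q))^{\sf T}\iota_q=I$.
So, by \eqref{eq:3.4}, the $\zeta$-gradient of the phase is $z_0-z+O(\epsilon/h)$.
Its higher derivatives are $O(|n|)$.

Suppose that $|z-z_0|\ge C_1\epsilon/h$ with $C_1$ large. In the variable
$\zeta/\ell$, the amplitude has bounded derivatives, the gradient of the phase is
comparable to $\ell|z-z_0|$, and the higher derivatives of the phase are
$O(\ell^2|n|)=O(\ell|z-z_0|)$. Integration by parts gives
$$
|K_q(z,\eta;n)|\le C_M(\ell|z-z_0|)^{-M}\quad\mbox{for every $M$}.
$$
Here $\ell\epsilon/h\ge h^{-2/3}$, and the support of $\chi_q$ contains
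$O(h^{-2d})$ points. So this part of the kernel of ${\mathcal U}\varphi_q\chi_q$
has Hilbert--Schmidt norm $O(h^\infty)$.

Suppose that $|z-z_0|<C_1\epsilon/h$ and $K_q(z,\eta;n)\not=0$. Then
\eqref{eq:3.4} gives $\iota_\eta z=n+O(\epsilon/h)$. Therefore
$|h\rho'(z,\eta)-h\rho(n)|\le C\epsilon$, and the lemma follows. $\Box$
\vspace{5pt}

For $j\in{\bf N}_0$, set $t_j:=2^j$, $v_j:={\mathcal U}u(t_j)$, and
$$
g_0:=v_0,\qquad g_{j+1}:=v_{j+1}-e^{-t_jH_S}v_j.
$$
\begin{proposition}
\label{Proposition:3.2}
Assume {\rm ($\mbox{D}_\gamma$)} and set $\kappa:=a\sigma/5$. Then, for every
$M\ge 0$,
$$
\|(1+|z|/\sqrt{t_j})^Mg_j\|\le C_Mt_j^{-\gamma-2\kappa},\qquad j\in{\bf N}_0.
$$
\end{proposition}
{\bf Proof.}
Let $t=t_j$ be large. By Lemmas~\ref{Lemma:3.1} and \ref{Lemma:3.2}, we can apply
Lemma~\ref{Lemma:2.3} to $K={\mathcal U}B$. This gives
$$
\|{\mathcal U}Bu(2t)-e^{-tH_S}{\mathcal U}Bu(t)\|\le C\epsilon^\sigma\|u(t)\|.
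$$
Removing $B$ by Proposition~\ref{Proposition:3.1}, we obtain
$\|g_{j+1}\|\le t^{-\gamma-a\sigma/2+o(1)}$.

Let $\omega_j:=1+|z|/\sqrt{t_j}$. By \eqref{eq:3.1} and \eqref{eq:3.3} we have
$\|\omega_j^Mv_j\|\le C_M$ for all $M$. Since $e^{-tH_S}$ is dominated by the free
heat semigroup in $z$, also $\|\omega_j^Mg_j\|\le C_M$. It remains to use
H\"older's inequality
$$
\|\omega_j^Mg_j\|\le\|g_j\|^{1-1/M'}\|\omega_j^{MM'}g_j\|^{1/M'}
$$
with $M'$ large. $\Box$

\subsection{Expansion in harmonic functions}
Let $\beta=\beta(\eta)>0$, and use polar coordinates $(r,\vartheta)$ in $W_\eta$
with $0<\vartheta<\beta$. For $\nu=1,2,\dots$, set
$m=m_\nu(\eta):=\nu\pi/\beta\ge\nu$ and
$$
g^\nu(r,\eta):=\sqrt{2/\beta}\int_0^\beta g(r,\vartheta,\eta)\sin m\vartheta\,d\vartheta,
\qquad
[{\mathcal F}g](\xi,\nu,\eta):=\int_0^\infty J_m(\xi r)g^\nu(r,\eta)\,r\,dr,
$$
where $J_m$ is the Bessel function. On the $\nu$-th mode, $H_S$ acts as the radial
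operator $-\Delta+m^2r^{-2}$. The map ${\mathcal F}$ is unitary on
$L^2(\{\rho'>0\})$, with the measure $\xi\,d\xi$ in $\xi$, and it turns $H_S$ into
multiplication by $\xi^2$.

As in \cite[Section~2]{IT}, we expand in the harmonic function $r^m$ and its
iterated integrals $r^{m+2i}$. Namely,
$$
e^{s\xi^2}J_m(\xi r)=\sum_{l=0}^\infty\xi^{m+2l}Q_{m,l}(r,s),\qquad
Q_{m,l}(r,s):=\sum_{i=0}^l\frac{s^{l-i}}{(l-i)!}\,
\frac{(-1)^i(r/2)^{m+2i}}{i!\,\Gamma(m+i+1)}.
$$
For $m\ge 1$, $s>0$, and $A\ge 0$, we have
\begin{equation}
\label{eq:3.5}
\begin{split}
&|Q_{m,l}(r,s)|\le\frac{2^l}{l!}(r+\sqrt s)^{m+2l},\\
&\Big|e^{s\xi^2}J_m(\xi r)-\sum_{m+2l<A}\xi^{m+2l}Q_{m,l}(r,s)\Big|
\le Ce^{s\xi^2}\xi^A(r+\sqrt s)^A,
\end{split}
\end{equation}
with an absolute constant $C$. The second inequality follows from the series if
$\xi(r+\sqrt s)\le 1$, and from $|J_m|\le 1$ otherwise.
\begin{proposition}
\label{Proposition:3.3}
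Let $d$ be even and assume {\rm ($\mbox{D}_\gamma$)}. Then there exist finitely
many functions $a_{\nu,l}\in L^2(\{\beta>0\})$ such that
$$
C^{-1}{\mathcal E}(t_N)-Ct_N^{-\gamma-\kappa}\le\|u(t_N)\|
\le C{\mathcal E}(t_N)+Ct_N^{-\gamma-\kappa},\qquad N=1,2,\dots.
$$
Here
$$
{\mathcal E}(t)^2:=\sum_{\nu,l}\int_{\{\beta>0\}}|a_{\nu,l}(\eta)|^2\,
t^{-m_\nu(\eta)-2l-1}\,d\eta.
$$
\end{proposition}
{\bf Proof.}
Set $A:=(2\gamma+2\kappa-1)_+$ and
$$
G_j^\nu(\eta):=\|(1+r/\sqrt{t_j})^{A+2}g_j^\nu(\cdot,\eta)\|_{L^2(r\,dr)}.
$$
By Proposition~\ref{Proposition:3.2} and Parseval's identity,
\begin{equation}
\label{eq:3.6}
\Big(\sum_\nu\int G_j^\nu(\eta)^2\,d\eta\Big)^{1/2}\le Ct_j^{-\gamma-2\kappa}.
\end{equation}
If $m+2l<A$, define
$$
a^j_{\nu,l}(\eta):=\int_0^\infty Q_{m,l}(r,t_j)g_j^\nu(r,\eta)\,r\,dr,
$$
and put $a^j_{\nu,l}(\eta):=0$ otherwise. Only finitely many pairs $(\nu,l)$ occur.
If $m+2l<A$, then $(m+2l+1)/2<\gamma+\kappa$, and \eqref{eq:3.5} together with the
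Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:3.7}
|a^j_{\nu,l}|\le Ct_j^{(m+2l+1)/2}G_j^\nu.
\end{equation}
By \eqref{eq:3.6} and \eqref{eq:3.7}, the series $a_{\nu,l}:=\sum_ja^j_{\nu,l}$
converges in $L^2(d\eta)$.

The definition of $g_j$ implies that $v_N=g_N+\sum_{j<N}e^{-(t_N-t_j)H_S}g_j$.
For $j<N$, we have $t_j\le t_N/2$, and \eqref{eq:3.5} yields
$$
\Big|e^{-(t_N-t_j)\xi^2}{\mathcal F}g_j-e^{-t_N\xi^2}\sum_la^j_{\nu,l}\xi^{m+2l}\Big|
\le Ce^{-t_N\xi^2/2}\xi^At_j^{(A+1)/2}G_j^\nu.
$$
The $L^2(\xi\,d\xi)$ norm of the right-hand side is at most
$C(t_j/t_N)^{\gamma+\kappa}G_j^\nu$, because $(A+1)/2\ge\gamma+\kappa$. For
$j\ge N$, by \eqref{eq:3.7} the norm of $e^{-t_N\xi^2}\sum_la^j_{\nu,l}\xi^{m+2l}$
satisfies the same bound. Summing over $j$ with the aid of \eqref{eq:3.6}, we obtain
\begin{equation}
\label{eq:3.8}
\Big\|{\mathcal F}(v_N-g_N)-e^{-t_N\xi^2}\sum_la_{\nu,l}\xi^{m+2l}\Big\|
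\le Ct_N^{-\gamma-\kappa}.
\end{equation}

The functions $e^{-\xi^2}\xi^{m+2l}$, $0\le l\le A/2$, are linearly independent in
$L^2(\xi\,d\xi)$ and depend continuously on $m$. By compactness and scaling,
$$
\Big\|e^{-t\xi^2}\sum_la_{\nu,l}\xi^{m+2l}\Big\|^2_{L^2(\xi\,d\xi)}
\quad\mbox{is comparable to}\quad\sum_l|a_{\nu,l}|^2t^{-m-2l-1},
$$
uniformly for $1\le m\le A$ and $t>0$. Finally,
$\|g_N\|\le Ct_N^{-\gamma-2\kappa}$, and
$0\le\|u(t_N)\|-\|v_N\|\le t_N^{-\gamma-1/2+o(1)}$ by \eqref{eq:3.1} and
\eqref{eq:3.3}. Thus the proposition follows from \eqref{eq:3.8}. $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}~(c).}
Suppose that $a_{\nu,l}\not=0$ on a subset of $\{m_\nu+2l+1<2\gamma\}$ of positive
measure. Then ${\mathcal E}(t)\ge C^{-1}t^{-\gamma'}$ for $t\ge 1$ and some
$\gamma'<\gamma$. By Proposition~\ref{Proposition:3.3} this contradicts
($\mbox{D}_\gamma$). Furthermore, the set $\{m_\nu+2l+1=2\gamma\}$ has measure
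zero by Lemma~\ref{Lemma:2.1}~(b). Hence $m_\nu+2l+1>2\gamma$ almost everywhere on
$\{a_{\nu,l}\not=0\}$. By dominated convergence $t^\gamma{\mathcal E}(t)\to 0$,
and so $t_N^\gamma\|u(t_N)\|\to 0$. Since $\|u(t)\|$ is nonincreasing,
assertion~(c) follows. $\Box$
\begin{remark}
For $d=2$, the set $Z$ consists of two points, at both of which $\beta=\pi/3$. The
second part of Lemma~{\rm\ref{Lemma:2.1}~(b)} is then false. This is where the
argument breaks down for the P-recursive sequences $C_3$ and $C_{2,2}$.
\end{remark}

\section{Lower decay estimates}
In this section we exclude exponential decay. We construct a holomorphic function
$\Psi$ which behaves like $\phi$ at infinity, and which would vanish identically
if $\mu_\phi$ had a gap at $0$.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}~(a).}
For $I\subset\{1,\dots,d\}$, let $I^c$ be its complement. For
$x\in({\bf C}\setminus\{0\})^d$, set
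$$
w_I:=1+\sum_{i\in I}x_i,\qquad w'_I:=1+\sum_{i\in I}x_i^{-1},\qquad
\lambda(x):=p(x)\,p(x_1^{-1},\dots,x_d^{-1}).
$$
For $r>0$, let ${\mathcal H}_r^I$ be the Hilbert space of power series
$g=\sum g(n)y^n$ in the variables $y_j$, $j\in I^c$, with
$\|g\|^2:=\sum|g(n)|^2r^{2\sum_jn_j}$. Define
$$
U_Ig:=\sum_{j\in I^c}y_jg,\qquad
D_Ig:=\sum_{j\in I^c}\frac{g-g|_{y_j=0}}{y_j},\qquad
H_I(x):=(w'_I+D_I)(w_I+U_I).
$$
Then $H_\emptyset=H$. For $I=\{1,\dots,d\}$, we have ${\mathcal H}^I_r={\bf C}$
and $H_I(x)=\lambda(x)$.
\vspace{3pt}

\noindent
\underline{Step 1}: We define $\Psi$.
Given a series $f(y)$, write $f_I$ for the result of substituting $y_i=x_i$ for
$i\in I$, whenever this converges. Suppose that $(H-\lambda(x))f=\phi$. Since
$T^*=1+D_\emptyset$, we get
\begin{equation}
\label{eq:4.1}
(H_I(x)-\lambda(x))f_I=\phi_I+\sum_{i\in I}x_i^{-1}(w_{I\setminus\{i\}}+U_I)
\big(f_{I\setminus\{i\}}\big|_{y_i=0}\big).
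\end{equation}

Call $(x,r)$ {\it admissible} if $H_I(x)-\lambda(x)$ is invertible on
${\mathcal H}_r^I$ for every proper subset $I$, including $I=\emptyset$. For such
a pair we use \eqref{eq:4.1} to {\it define} $f_I\in{\mathcal H}^I_r$ for all
proper $I$, by induction on $|I|$. We then define $\Psi(x)\in{\bf C}$ as the
right-hand side of \eqref{eq:4.1} for $I=\{1,\dots,d\}$.

If $r>r'$, then ${\mathcal H}^I_r\subset{\mathcal H}^I_{r'}$. So, by uniqueness,
$\Psi(x)$ does not depend on the admissible choice of $r$. For fixed $r$,
admissibility is an open condition and the $f_I$ are holomorphic in $x$. Hence
$\Psi$ is holomorphic on the open set
$$
{\mathcal O}:=\{x:(x,r)\mbox{ is admissible for some }r>0\}.
$$
\underline{Step 2}: We find a path in ${\mathcal O}$ from the unit torus to infinity.
For $\tau>0$, let $s:=\min\{\cosh\tau,d\}$. Choose
$\vartheta_j(\tau)\in(-\pi/2,\pi/2)$, continuous in $\tau$, such that
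$\sum_je^{\ii\vartheta_j}=s$. To do so, take $\lfloor d/2\rfloor$ pairs of angles
$\pm\vartheta$, together with one angle $0$ if $d$ is odd. This is possible
because $1<s\le d$. Set
$$
x_j(\tau):=-e^{\tau+\ii\vartheta_j},\qquad s_I:=\sum_{i\in I}e^{\ii\vartheta_i}.
$$
Then $\lambda=\lambda(x(\tau))=(\cosh\tau-s)^2-\sinh^2\tau$.

We show that $(x(\tau),r)$ is admissible for $r=e^{\tau-\alpha}$ with small
$\alpha>0$. The argument is of Combes--Thomas type \cite{CT}. After the dilation
$g(y)\mapsto g(ry)$, the operator $H_I$ becomes
$$
(rw'_I+V^*)(w_I/r+V)=(b_1+b_2+V)^*(b_1-b_2+V)\quad\mbox{on}\quad{\mathcal H}_1^I.
$$
Here $V$ is $U_I$ acting on ${\mathcal H}_1^I$, so that $\|V\|\le|I^c|$, and
$$
b_1:=\cosh(\tau-\alpha)-s_I\cosh\alpha,\qquad
b_2:=\sinh(\tau-\alpha)+s_I\sinh\alpha.
$$
Therefore, for unit vectors $g$,
$$
\re\langle(H_I-\lambda)g,g\rangle=\|(b_1+V)g\|^2-|b_2|^2-\lambda
\ge(|b_1|-|I^c|)_+^2-|b_2|^2-\lambda.
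$$
If $\cosh\tau\le d$, then $\lambda=-\sinh^2\tau$ and
$b_2=\sinh\tau-\alpha s_{I^c}+O(\alpha^2)$. So the right-hand side is at least
$$
2\alpha\sinh\tau\,\re s_{I^c}+O(\alpha^2).
$$
If $\cosh\tau>d$, then $s_I=|I|$ and
$$
|b_1|-|I^c|=\cosh\tau-d-\alpha\sinh\tau+O(\alpha^2),\qquad
b_2=\sinh\tau-\alpha(\cosh\tau-|I|)+O(\alpha^2).
$$
So the right-hand side equals $2\alpha|I^c|\sinh\tau+O(\alpha^2)$. In both cases it
is positive for all proper $I$ when $\alpha$ is small. By the Lax--Milgram theorem,
$x(\tau)\in{\mathcal O}$ for every $\tau>0$. Let ${\mathcal O}_0$ be the connected
component of ${\mathcal O}$ containing this path.
\vspace{3pt}

\noindent
\underline{Step 3}: We prove that $\Psi\not\equiv 0$ in ${\mathcal O}_0$.
Let $x=R\xi$, where $|\xi_j+1|<1/2$ for all $j$ and $R$ is large. Take $r=\sqrt R$.
On ${\mathcal H}^I_r$ we have $\|U_I\|\le d\sqrt R$ and $\|D_I\|\le d/\sqrt R$.
Hence
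$$
H_I(x)-\lambda(x)=-R\sum_{j\in I^c}\xi_j+O(\sqrt R).
$$
For proper $I$, this operator has an inverse of norm $O(1/R)$. These points $x$
form a connected set which contains $x(\tau)$ for large $\tau$. So they belong to
${\mathcal O}_0$.

Let $N$ be the degree of $\phi$, and let $\phi^{\rm top}\not=0$ be its homogeneous
part of degree $N$. Then $\|\phi_I\|=O(R^N)$, and the operators
$x_i^{-1}(w_{I\setminus\{i\}}+U_I)$ are uniformly bounded. By induction in
\eqref{eq:4.1}, $\|f_I\|=O(R^{N-1})$ for all proper $I$. Consequently,
$$
\Psi(R\xi)=R^N\phi^{\rm top}(\xi)+O(R^{N-1}),
$$
and $\Psi\not\equiv 0$ in ${\mathcal O}_0$.
\vspace{3pt}

\noindent
\underline{Step 4}:
Suppose that $\mu_\phi$ is supported in $[\lambda_0,\Lambda]$, where
$0<\lambda_0<\Lambda:=(d+1)^2$. The operator $H$ raises the degree by at most one.
So $(\Lambda-H)^n\phi$ is a polynomial of degree at most $N+n$, and its $\ell^2$
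norm is at most $(\Lambda-\lambda_0)^n\|\phi\|$. Choose $r_1>1$ such that
$r_1(\Lambda-\lambda_0)<\Lambda-\lambda_0/2$. For $|\lambda|\le\lambda_0/2$, the
series
$$
f:=\sum_{n=0}^\infty\frac{(\Lambda-H)^n\phi}{(\Lambda-\lambda)^{n+1}}
$$
converges in ${\mathcal H}^\emptyset_{r_1}$ and satisfies $(H-\lambda)f=\phi$.

Fix a small $\tau>0$ such that $e^\tau<r_1$ and $|\lambda(x(\tau))|<\lambda_0/2$.
Let $r<e^\tau$ be as in Step~2. For all $x$ in a complex neighborhood of $x(\tau)$,
the pair $(x,r)$ is admissible, $|x_j|<r_1$, and $|\lambda(x)|<\lambda_0/2$. Take
$\lambda=\lambda(x)$. The partial evaluations of $f$ then belong to
${\mathcal H}^I_r$ and satisfy \eqref{eq:4.1} for every $I$. For proper $I$ they
therefore coincide with the $f_I$ of Step~1. For $I=\{1,\dots,d\}$, the left-hand
side of \eqref{eq:4.1} is zero. Thus $\Psi=0$ near $x(\tau)$, and hence in all of
${\mathcal O}_0$. This contradicts Step~3, and the proof of
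Theorem~\ref{Theorem:1.2} is complete. $\Box$

\section{Proof of Theorem~\ref{Theorem:1.3}}
We use the following theorem on $G$-functions, due to Andr\'e, the Chudnovskys
\cite{CC}, and Katz \cite{K}. See \cite[Section~3]{A}.
\begin{proposition}
\label{Proposition:5.1}
Let $F$ be a D-finite power series with integer coefficients and a positive radius
of convergence. Then a differential operator of minimal order annihilating $F$ has
only regular singular points in ${\bf C}\cup\{\infty\}$, and all its exponents are
rational.
\end{proposition}
{\bf Proof of Theorem~\ref{Theorem:1.3}.}
Suppose that $F(y):=\sum_n\langle H^n\phi,\phi\rangle y^n$ is D-finite. Its
coefficients are integers of size $O((d+1)^{2n})$. The function
$$
{\mathcal S}(z):=\int\frac{d\mu_\phi(\lambda)}{z-\lambda},\qquad
z\in{\bf C}\setminus[0,(d+1)^2],
$$
is the analytic continuation of $z^{-1}F(1/z)$. We apply
Proposition~\ref{Proposition:5.1} at $y=\infty$. It shows that, for some
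$\lambda_1>0$, the function ${\mathcal S}$ is given on
$\{|z|<\lambda_1\}\setminus[0,\lambda_1)$ by a finite sum of terms
$$
z^\alpha(\log z)^jg(z),\qquad\alpha\in{\bf Q},\quad j\in{\bf N}_0,\quad
\mbox{$g$ holomorphic in $\{|z|<\lambda_1\}$}.
$$
By the Stieltjes inversion formula, $\mu_\phi$ has a density of the same form on
$(0,\lambda_1)$.

Since $H$ is injective, $\mu_\phi(\{0\})=0$. By Theorem~\ref{Theorem:1.2}~(a), the
density is therefore not identically zero. So it is asymptotic to
$c_1\lambda^\alpha|\log\lambda|^j$ as $\lambda\to+0$, for some $c_1>0$,
$j\in{\bf N}_0$, and $\alpha\in{\bf Q}$. As $\mu_\phi$ is finite, $\alpha>-1$.
It follows that
$$
\|e^{-tH}\phi\|^2=\int e^{-2t\lambda}\,d\mu_\phi(\lambda)
=c_2t^{-\alpha-1}(\log t)^j(1+o(1))\quad\mbox{as}\quad t\to\infty,
$$
where $c_2>0$. For $\gamma:=(\alpha+1)/2$, condition ($\mbox{D}_\gamma$) holds, but
$t^\gamma\|e^{-tH}\phi\|$ does not tend to zero. This contradicts
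Theorem~\ref{Theorem:1.2}~(b) if $d$ is odd, and Theorem~\ref{Theorem:1.2}~(c) if
$d$ is even. $\Box$

\section{Applications}
\subsection{Partitions without $k$-crossings}
We recall the bijection of \cite{CDDSY}. It matches the partitions of
$\{1,\dots,n\}$ with the {\it vacillating tableaux} of length $2n$. These are the
sequences of Young diagrams $\emptyset=Y^0,Y^1,\dots,Y^{2n}=\emptyset$ in which
each odd step removes at most one box and each even step adds at most one box.
Step $2j-1$ removes a box exactly when $j$ is the right end of an arc, and step
$2j$ adds a box exactly when $j$ is the left end of an arc. The partition has no
$k$-crossing if and only if every diagram has at most $k-1$ rows.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
The cases with $c(k-1)\le 2$ are $C_2$, $C_3$, and $C_{2,2}$. They are P-recursive
by the results recalled in Section~1. Assume that $d:=c(k-1)\ge 3$.

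Separating the colors, we identify a colored partition with a $c$-tuple of
partitions such that no $j$ is a left end in two of them or a right end in two of
them. Hence, as in \cite{M}, $C_{k,c}(n)$ counts the $c$-tuples of vacillating
tableaux of length $2n$, with at most $k-1$ rows, such that at most one component
changes at each step.

Divide $x_1,\dots,x_d$ into $c$ groups of $k-1$ variables. To a diagram $Y$ with
row lengths $Y_1\ge\dots\ge Y_{k-1}\ge 0$ and a group $(y_1,\dots,y_{k-1})$,
attach the alternant $\det(y_i^{Y_j+k-1-j})$. To a $c$-tuple ${\bf Y}$ of such
diagrams, attach the product $\phi_{\bf Y}$ of the alternants in the $c$ groups.
The polynomials $\phi_{\bf Y}$ all have squared norm $((k-1)!)^c$. They form an
orthogonal basis of the subspace of $\ell^2({\bf N}_0^d)$ of series which are
antisymmetric in each group.

This subspace is invariant under $T$ and $T^*$, since they commute with
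permutations of the variables. By Pieri's rule, $(T-1)\phi_{\bf Y}$ is the sum of
the $\phi_{{\bf Y}'}$ obtained by adding one box to one component, subject to the
bound on the rows. By adjointness, $T^*-1$ removes one box in the same way. Let
$\phi$ be the polynomial attached to the tuple of empty diagrams. Then
$T^*\phi=\phi$ and
$$
((k-1)!)^c\,C_{k,c}(n+1)=\langle(TT^*)^{n+1}\phi,\phi\rangle
=\langle H^n\phi,\phi\rangle,\qquad n\in{\bf N}_0.
$$
Since $\phi$ has integer coefficients, Theorem~\ref{Theorem:1.3} shows that
$C_{k,c}$ is not P-recursive. $\Box$

\subsection{Enhanced crossings}
Regard each singleton block $\{i\}$ as an arc $(i,i)$. An {\it enhanced
$k$-crossing} is a set of $k$ arcs with $i_1<\dots<i_k\le j_1<\dots<j_k$. Let
$E_k(n)$ count the partitions of $\{1,\dots,n\}$ which have none. The sequence
$E_3$ is P-recursive \cite{BX}.
\begin{corollary}
The sequence $E_k$ is not P-recursive for any $k\ge 4$.
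\end{corollary}
{\bf Proof.}
We have $C_k(n+1)=\sum_j\binom{n}{j}E_k(j)$ (see \cite{GT}). The binomial
transform acts on generating functions by $F(y)\mapsto(1-y)^{-1}F(y/(1-y))$, and
so it preserves D-finiteness. Thus the corollary follows from
Theorem~\ref{Theorem:1.1}. $\Box$

\begin{thebibliography}{99}
\bibitem{A}
Y. Andr\'e, S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et
de dualit\'e, Ann. of Math. (2) {\bf 151} (2000), 705--740.
\bibitem{BPRT}
B. Bogosel, V. Perrollaz, K. Raschel, and A. Trotignon, 3D positive lattice walks
and spherical triangles, J. Combin. Theory Ser. A {\bf 172} (2020), 105189.
\bibitem{BRS}
A. Bostan, K. Raschel, and B. Salvy, Non-D-finite excursions in the quarter plane,
J. Combin. Theory Ser. A {\bf 121} (2014), 45--63.
\bibitem{BX}
M. Bousquet-M\'elou and G. Xin, On partitions avoiding 3-crossings,
S\'em. Lothar. Combin. {\bf 54} (2006), Art. B54e.
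\bibitem{BEMY}
S. Burrill, S. Elizalde, M. Mishna, and L. Yen, A generating tree approach to
$k$-nonnesting partitions and permutations, Ann. Comb. {\bf 20} (2016), 453--485.
\bibitem{CDDSY}
W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley, and C. H. Yan, Crossings
and nestings of matchings and partitions, Trans. Amer. Math. Soc. {\bf 359} (2007),
1555--1575.
\bibitem{CC}
D. V. Chudnovsky and G. V. Chudnovsky, Applications of Pad\'e approximations to
Diophantine inequalities in values of $G$-functions, Lecture Notes in Math.
{\bf 1135}, Springer, 1985, 9--51.
\bibitem{CT}
J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, Comm. Math. Phys. {\bf 34} (1973), 251--270.
\bibitem{D}
E. B. Davies, Sharp boundary estimates for elliptic operators,
Math. Proc. Cambridge Philos. Soc. {\bf 129} (2000), 165--178.
\bibitem{DW}
D. Denisov and V. Wachtel, Random walks in cones, Ann. Probab. {\bf 43} (2015),
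992--1044.
\bibitem{GT}
J. B. Gil and J. O. Tirrell, A simple bijection for enhanced, classical, and
2-distant $k$-noncrossing partitions, Discrete Math. {\bf 343} (2020), 111705.
\bibitem{GHR}
L. Gohier, E. Humbert, and K. Raschel, Enumeration of walks in multidimensional
orthants and reflection groups, arXiv:2501.05654.
\bibitem{HJR}
L. Hillairet, H. Jenne, and K. Raschel, Lattice walks confined to an octant in
dimension 3: (non-)rationality of the second critical exponent, arXiv:2112.03567.
\bibitem{IT}
K. Ishige and Y. Tateishi, Decay estimates for Schr\"odinger heat semigroup with
inverse square potential in Lorentz spaces II, arXiv preprint, December 2020.
\bibitem{K}
N. M. Katz, Nilpotent connections and the monodromy theorem: applications of a
result of Turrittin, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 39} (1970),
175--232.
\bibitem{M}
E. Marberg, Crossings and nestings in colored set partitions,
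Electron. J. Combin. {\bf 20} (2013), no. 4, Paper 6.
\bibitem{MY}
M. Mishna and L. Yen, Set partitions with no $m$-nesting, in: Advances in
Combinatorics, Springer, 2013, 249--258.
\bibitem{P}
O. Post, Spectral analysis on graph-like spaces, Lecture Notes in Math.
{\bf 2039}, Springer, 2012.
\end{thebibliography}
\end{document}
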